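\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\uni}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\xh}{\widehat x}
\newcommand{\Xh}{\widehat X}
\newcommand{\Vh}{\widehat V}

\title[Gap-free bounds for Ritz vectors]{Gap-free two-sided error bounds for Ritz vectors and approximate singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard a posteriori bounds for a computed eigenvector divide a residual by a spectral gap that the computation does not reveal. We show that eigensolvers with a Gaussian start need neither quantity. For a real symmetric matrix and a complex start, the angle between the computed subspace and its complex conjugate determines, with prescribed probability, the angle to an exact invariant subspace up to constant factors. The constants depend only on the failure probability, and the result holds in every unitarily invariant norm. For complex Hermitian matrices, or in real arithmetic, independent runs give the same upper bound, with optimal constants. For the Lanczos method and the randomized SVD we also certify that the subspace found is the wanted one. We prove that the coefficients of a single real Lanczos run admit no such certificate, and we extend the bounds to arbitrary solvers with inexact matrix-vector products.
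\end{abstract}

\maketitle

\section{Introduction}

A small residual does not make an approximate eigenvector accurate. For a Hermitian matrix $A$ and an approximate eigenpair $(\widehat\lambda,\xh)$ with $\|\xh\|=1$, the Davis--Kahan theorem~\cite{DK} gives
\begin{equation}\label{eq:DK}
\sin\angle(x,\xh)\le \frac{\|A\xh-\widehat\lambda\xh\|}{\mathrm{gap}},
\end{equation}
where $\mathrm{gap}$ is the distance from $\widehat\lambda$ to the eigenvalues other than that of $x$. Nakatsukasa~\cite{N} showed that for Ritz vectors the denominator can essentially be enlarged to the distance from the part of the spectrum that the trial subspace has not captured. Two difficulties remain. The denominator describes eigenvalues that have not been computed, so in practice it is estimated and the bound loses its guarantee. And even when the gap is known, a residual norm determines the error only to within a factor of about $(\lambda_{\max}-\lambda_{\min})/\mathrm{gap}$.

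In this work we remove both difficulties by using the randomness of the starting vector. Here is the simplest case. Let $A$ be real symmetric. Run Lanczos, subspace iteration, or any method built from $A$ and inner products, but from a \emph{complex} Gaussian start. From the resulting unit vector $\xh$ form
\[
\eta=\sqrt{1-|\xh^T\xh|^2},
\]
the sine of the angle between $\xh$ and its conjugate. Then, with probability at least $0.99$, either $\eta\ge0.014$ or $A$ has an eigenvector $x$ with
\begin{equation}\label{eq:intro}
\tfrac12\,\eta\ \le\ \sin\angle(x,\xh)\ \le\ 39\,\eta .
\end{equation}
This holds for every such matrix, whatever its order and spectrum, at any given iteration, and for interior as well as extremal eigenvalues. The reason is that $x$ is real, whereas the error in $\xh$ has a uniformly random phase. The error therefore cannot hide in the real part.

Theorem~\ref{thm:one} gives the general form of~\eqref{eq:intro}, a $\sin2\Theta$ theorem for subspaces in which no gap appears. We then extend it in four directions.
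\begin{itemize}
\item Comparing independent runs covers complex Hermitian matrices and real arithmetic, and can certify a subspace of any origin (Section~\ref{sec:runs}).
\item For Lanczos, one more computable test shows that no wanted eigenvalue was missed. In contrast, no valid rule based on the Ritz values and residual norms of one real run can succeed with more than small probability (Section~\ref{sec:lanczos}).
\item For the randomized SVD we obtain computable bounds on the angles to the \emph{leading} singular subspace, with no knowledge of the singular values (Section~\ref{sec:svd}).
\item A random change of basis and a little added noise make the bounds valid for any matrix-vector algorithm, rounding errors included (Section~\ref{sec:black}).
\end{itemize}

To our knowledge, earlier a posteriori guarantees for these angles either need spectral information or are asymptotic. The bounds in \cite{DK,N,Wedin,LV} need a gap or eigenvalue enclosures. The bounds of Dong, Martinsson and Nakatsukasa~\cite{DMN} for the randomized SVD, and the exact error distribution of Wang and Townsend~\cite{WT} for the range finder, are expressed through the true singular values. Eigenvalues and gaps can be bounded probabilistically by further Lanczos runs~\cite{KW,DHV,BRS}, but inserting the result in~\eqref{eq:DK} still gives a one-sided bound. The bootstrap of Lopes, Erichson and Mahoney~\cite{LEM} estimates the actual error of a sketch-and-solve SVD, with an asymptotic guarantee.

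Closest in spirit are two other works. Epperly and Tropp~\cite{ET} use the variance of a randomized output as a diagnostic, on the principle that a trustworthy output must be insensitive to the randomness. For spectral projectors we prove the converse. Chen et al.~\cite{Chen} observed that the expected projector onto a Gaussian sketch is diagonal in the singular basis, and used this to combine sketches. The same symmetry underlies our results. We also borrow two general ideas: confidence sets formed from independent repetitions~\cite{KBW}, and checking a program on randomized instances~\cite{BK}.

Our bounds are probabilistic. The probability is over the start only, and $A$ is arbitrary and fixed. For a general method they certify closeness to \emph{some} invariant subspace. We identify which one for single-vector Lanczos and for filtered subspace iteration, but not for block Lanczos or restarted methods. The paper is theoretical and reports no experiments.

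\emph{Notation.}
$\F$ is $\R$ or $\C$, and $A\in\F^{n\times n}$ is Hermitian except in Section~\ref{sec:svd}. We fix an orthonormal eigenbasis $x_1,\dots,x_n$, real if $A$ is real, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. A subspace $X$ is identified with an orthonormal basis matrix, and $P_X=XX^*$. For $J\subseteq\{1,\dots,n\}$, $X_J$ is the span of $\{x_l:l\in J\}$, $P_J$ is its projector, and $P_J^\perp=I-P_J$. We write $\|\cdot\|$ for the spectral norm and $\uni{\cdot}$ for a fixed unitarily invariant norm, normalized so that $\|\cdot\|\le\uni{\cdot}$. For subspaces of equal dimension $k$ with canonical angles $\Theta(X,Y)$, put
\[
d(X,Y)=\uni{\sin\Theta(X,Y)},\qquad d_2(X,Y)=\|\sin\Theta(X,Y)\|.
\]
A Gaussian matrix over $\F$ has independent standard normal entries in $\F$ with $\E|g_{ij}|^2=1$.

\section{Setup}\label{sec:setup}

\subsection{The symmetry of a randomized eigensolver}
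Let $\mathcal D_\F$ be the group of matrices $\sum_l\varepsilon_lx_lx_l^*$ with $\varepsilon_l\in\F$ and $|\varepsilon_l|=1$. We call a random $k$-dimensional subspace $\Xh$ of $\F^n$ \emph{$\F$-symmetric} if $D\Xh$ has the same distribution as $\Xh$ for every $D\in\mathcal D_\F$.

Suppose that a method maps $A$ and a starting block $\Omega$ to a subspace $S(A,\Omega)$, and does not depend on the coordinate system:
\[
S(WAW^*,W\Omega)=W\,S(A,\Omega)\qquad\text{for all unitary }W .
\]
If $\Omega$ is Gaussian over $\F$, then the output is $\F$-symmetric. Indeed $DAD^*=A$, and $D\Omega$ is again Gaussian. Examples are Lanczos and block Lanczos with or without restarts, subspace iteration with polynomial or rational filters, and unpreconditioned LOBPCG. The extraction may be standard, harmonic or refined, and the method may stop according to its Ritz values and residual norms. The group $\mathcal D_\F$ is unknown to the user and enters only the proofs.

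\subsection{Off-diagonal blocks of a projector}
For a $k$-dimensional subspace $X$ and any index set $K$, define
\[
Z_K(X)=P_K^\perp P_XP_K,\qquad \mu(X)=\max_K\|Z_K(X)\| .
\]
The CS decomposition~\cite[Ch.~I.5]{SS} gives two facts. First,
\begin{equation}\label{eq:sin2}
\uni{Z_K(X)}=\tfrac12\uni{\sin2\Theta(X,X_K)}\qquad\text{if }|K|=k .
\end{equation}
Second, the nonzero singular values of $\Delta=P_X-P_Y$ are the nonzero sines of $\Theta(X,Y)$, each taken twice. By Ky Fan dominance, $d$ therefore satisfies the triangle inequality.

Put $Z=P_K^\perp\Delta P_K$ and $D=P_K-P_K^\perp$. Then $Z+Z^*=\frac12(\Delta-D\Delta D)$, and this matrix has the nonzero singular values of $Z$, each twice. Comparing Ky Fan norms of even order gives, for every $K$,
\begin{equation}\label{eq:block}
\uni{Z_K(X)-Z_K(Y)}\le d(X,Y).
\end{equation}

The first lemma says that a subspace all of whose off-diagonal blocks are small is close to an invariant subspace.

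\begin{lemma}\label{lem:rigid}
If $\mu(X)<\sqrt2/3$, then $J=J(X):=\{l:\|X^*x_l\|^2>\frac12\}$ has $k$ elements, and
\[
d_2(X,X_J)<1/\sqrt3,\qquad d(X,X_J)\le\sqrt{3/2}\;\uni{Z_J(X)} .
\]
\end{lemma}

\begin{proof}
Write $P=P_X$ and $T_K=P_KPP_K$. Since $T_K-T_K^2=Z_K(X)^*Z_K(X)$, every eigenvalue $t$ of $T_K$ satisfies $t(1-t)<2/9$. Hence
\begin{equation}\label{eq:hole}
\text{no $T_K$ has an eigenvalue in }[\tfrac13,\tfrac23].
\end{equation}
For disjoint sets $K,L$ we have
\[
\|T_{K\cup L}\|=\|P(P_K+P_L)P\|\le\|T_K\|+\|T_L\|.
\]
So if $\|T_K\|$ and $\|T_L\|$ are both below $\frac13$, then $\|T_{K\cup L}\|<\frac23$, and~\eqref{eq:hole} improves this to $\|T_{K\cup L}\|<\frac13$. By~\eqref{eq:hole}, $\|T_{\{l\}}\|<\frac13$ for each $l\notin J$. Adding these indices one at a time gives $\|PP_J^\perp\|^2<\frac13$.

The same argument, applied to $I-P$ and the indices in $J$, gives $\|(I-P)P_J\|^2<\frac13$. The larger of the two norms equals $\|P-P_J\|$, so $\|P-P_J\|<1/\sqrt3$ and the two projectors have equal rank. Finally, every canonical angle has $\cos\theta>\sqrt{2/3}$, so $\sin\theta\le\sqrt{3/2}\,\sin\theta\cos\theta$. Now use~\eqref{eq:sin2}.
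\end{proof}

The vector $(x_1+x_2+x_3)/\sqrt3$ has $\mu=\sqrt2/3$, so the threshold cannot be raised. The second lemma says that a matrix with a random phase is unlikely to land near a prescribed one.

\begin{lemma}\label{lem:phase}
Let $Z,Z'$ be fixed matrices of equal size, and let $\zeta$ be uniform on $\{\zeta\in\F:|\zeta|=1\}$. Let $\delta=\frac12$ if $\F=\R$, and $0<\delta\le\frac12$ if $\F=\C$. With $s=\sin\pi\delta$,
\[
\Prob\big(\uni{Z-\zeta Z'}<s\uni{Z}\big)\le\delta .
\]
\end{lemma}

\begin{proof}
Assume $Z\ne0$. By the Hahn--Banach theorem there is an $\F$-linear functional $\ell$ of norm one with $\ell(Z)=\uni Z$. Put $w=\ell(Z')/\uni Z$. The event implies $|1-\zeta w|<s$, and hence $w\neq0$ and $|\arg(\zeta w)|<\arcsin s=\pi\delta$. In the complex case this has probability at most $\delta$. In the real case it holds for at most one of the two signs.
\end{proof}

Both main proofs use the following choice of an index set $K=K(X)$ and a norm $\nu=\nu_X$.
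\begin{itemize}
\item If $\mu(X)\ge\sqrt2/3$, then $K$ is the first set, in some fixed ordering, that attains $\mu(X)$, and $\nu=\|\cdot\|$.
\item If $\mu(X)<\sqrt2/3$, then $K=J(X)$ and $\nu=\uni{\cdot}$.
\end{itemize}
The choice does not change when $X$ is replaced by $DX$ with $D\in\mathcal D_\F$. We also write $D_\zeta=P_K+\zeta P_K^\perp\in\mathcal D_\F$, so that for every subspace $Y$,
\begin{equation}\label{eq:rotate}
Z_K(D_\zeta Y)=\zeta Z_K(Y).
\end{equation}

\section{Error bounds from one complex run}\label{sec:one}

Let $\overline X$ denote the entrywise conjugate of $X$. The cosines of $\Theta(X,\overline X)$ are the singular values of $X^TX$, and the sines are those of $(I-XX^*)\overline X$. So the quantities $\eta,\eta_2$ below require no further product with $A$.

\begin{theorem}\label{thm:one}
Let $A$ be real symmetric, and let $\Xh$ be a $\C$-symmetric random subspace of dimension $k$. Let $0<\delta\le\frac12$, $s=\sin\pi\delta$, and
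\[
\eta=d\big(\Xh,\overline{\Xh}\big),\qquad \eta_2=d_2\big(\Xh,\overline{\Xh}\big).
\]
With probability at least $1-\delta$ the following implication holds. If $\eta_2<\frac{\sqrt2}{3}s$, then there is an invariant subspace $X_J$ of dimension $k$ with $d_2(\Xh,X_J)<1/\sqrt3$ such that
\begin{equation}\label{eq:upper}
\uni{\sin2\Theta(\Xh,X_J)}\le\frac{2\eta}{s},\qquad
\uni{\sin\Theta(\Xh,X_J)}\le\sqrt{\frac32}\,\frac{\eta}{s}.
\end{equation}
Moreover, for every $J$ with $|J|=k$, and without exception,
\begin{equation}\label{eq:lower}
\uni{\sin\Theta(\Xh,X_J)}\ge\eta/2 .
\end{equation}
\end{theorem}

\begin{proof}
Since $X_J$ is real, $\Xh$ and $\overline{\Xh}$ are equally far from it. The triangle inequality gives~\eqref{eq:lower}.

Call a subspace $X$ \emph{bad} if, with $K=K(X)$ and $\nu=\nu_X$,
\[
\nu\big(\sin\Theta(X,\overline X)\big)<s\,\nu\big(Z_K(X)\big).
\]
Suppose $\Xh$ is not bad. If $\mu(\Xh)\ge\sqrt2/3$, then $\eta_2\ge s\sqrt2/3$ and there is nothing to prove. Otherwise $\uni{Z_J(\Xh)}\le\eta/s$ for $J=J(\Xh)$, and~\eqref{eq:upper} follows from~\eqref{eq:sin2} and Lemma~\ref{lem:rigid}. It remains to show that $\Xh$ is bad with probability at most $\delta$.

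Take $D$ uniform on $\mathcal D_\C$ and $\zeta$ uniform on the unit circle, independent of each other and of $\Xh$. Form $D_\zeta$ with $K=K(\Xh)$. Given $\Xh$, the product $D_\zeta D$ is uniform on $\mathcal D_\C$. Hence $D_\zeta D\Xh$ has the same distribution as $\Xh$.

Now condition on $\Xh$ and $D$, and put $Y=D\Xh$ and $Z=Z_K(Y)$. For every $\zeta$, the subspace $D_\zeta Y$ has the same $K$ and $\nu$ as $\Xh$. Since $P_K$ is real, \eqref{eq:rotate} gives
\[
Z_K(D_\zeta Y)=\zeta Z,\qquad Z_K\big(\overline{D_\zeta Y}\big)=\bar\zeta\,\overline Z .
\]
By~\eqref{eq:block}, $D_\zeta Y$ can be bad only if $\nu(Z-\bar\zeta^2\overline Z)<s\,\nu(Z)$. As $\bar\zeta^2$ is uniform on the circle, Lemma~\ref{lem:phase} bounds the probability of this by $\delta$.
\end{proof}

Taking $k=1$ and $\delta=0.01$ gives~\eqref{eq:intro}. We add four remarks.

\begin{remark}[Cost]
A product of a real matrix with a complex vector costs two real products. By~\eqref{eq:lower}, the condition on $\eta_2$ is met as soon as the true error in the spectral norm is below $s\sqrt2/6$. The bound thus becomes available when the method has converged, however small the gaps are.
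\end{remark}

\begin{remark}[Sharpness]
Let $\xh=x_1\cos\theta+e^{i\varphi}x_2\sin\theta$, with $\varphi$ uniform and $\theta$ small. Then $\eta=\sin2\theta\,|\sin\varphi|$. The first bound in~\eqref{eq:upper} fails with probability $\frac2\pi\arcsin\frac s2=\delta(1+O(\delta^2))$. Its constant is therefore asymptotically optimal as $\delta\to0$.
\end{remark}

\begin{remark}[Typical behavior]
Let $k=1$ and $a_l=|x_l^*\xh|$. Averaging over the phases gives $\E(\eta^2\mid a_1,\dots,a_n)=1-\sum_la_l^4$. This equals $2\sin^2\theta+O(\sin^4\theta)$, where $\theta$ is the angle to the nearest $x_l$. So $\eta/\sqrt2$ is the natural estimate of the error, and the factor $1/s$ is a safety margin.
\end{remark}

\begin{remark}[Repeated testing]
If the iteration is stopped according to $\eta$ itself, apply the theorem at the $t$th test with a parameter $\delta_t$, where $\sum_t\delta_t\le\delta$. A union bound then covers all the tests. The same applies to the results below.
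\end{remark}

\section{Error bounds from independent runs}\label{sec:runs}

When $A$ is complex, or complex arithmetic is unwanted, an independent run takes the place of the conjugate. The subspace being certified can now be arbitrary. It may come from a preconditioned or deterministic method.

\begin{theorem}\label{thm:runs}
Let $\Xh\subseteq\F^n$ be a fixed subspace of dimension $k$, and let $Y_1,\dots,Y_m$ be independent $\F$-symmetric subspaces of dimension $k$. Let $\delta$ and $s$ be as in Lemma~\ref{lem:phase}, and put
\[
\eta=\max_rd(\Xh,Y_r),\qquad\eta_2=\max_rd_2(\Xh,Y_r).
\]
With probability at least $1-\delta^m$ the following implication holds. If $\eta_2<\frac{\sqrt2}3s$, then there is an invariant subspace $X_J$ with $d_2(\Xh,X_J)<1/\sqrt3$ that satisfies~\eqref{eq:upper}. In that case the largest of the distances $d(\Xh,X_J)$, $d(Y_1,X_J),\dots,d(Y_m,X_J)$ lies between $\eta/2$ and $\big(1+\sqrt{3/2}/s\big)\eta$.
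\end{theorem}

\begin{proof}
Fix any index set $K$ and any unitarily invariant norm $\nu$. With $\zeta$ uniform and independent of $Y_r$, the subspace $D_\zeta Y_r$ is distributed as $Y_r$. Condition on $Y_r$ and apply \eqref{eq:block}, \eqref{eq:rotate} and Lemma~\ref{lem:phase}. This shows that $\nu(\sin\Theta(\Xh,Y_r))<s\,\nu(Z_K(\Xh))$ has probability at most $\delta$. By independence,
\begin{equation}\label{eq:cut}
\Prob\Big(\max_r\nu\big(\sin\Theta(\Xh,Y_r)\big)<s\,\nu\big(Z_K(\Xh)\big)\Big)\le\delta^m .
\end{equation}
Take $K=K(\Xh)$ and $\nu=\nu_{\Xh}$. Outside the event in~\eqref{eq:cut}, either $\mu(\Xh)\ge\sqrt2/3$ and then $\eta_2\ge s\sqrt2/3$, or Lemma~\ref{lem:rigid} and~\eqref{eq:sin2} give~\eqref{eq:upper}. The last claim follows from the triangle inequality.
\end{proof}

By conditioning, $\Xh$ may also be random and independent of the $Y_r$. For example, three complex runs with $\delta=0.1$ bound the error of the first run by $4\eta$ at confidence $0.99$.

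\begin{remark}[Optimal constants]
Let $\xh=x_1\cos\theta+x_2\sin\theta$ with $\theta\to0$. For $\F=\R$, take $Y_r=x_1\cos\theta\pm x_2\sin\theta$ with random signs. Then $\eta=0$ with probability $2^{-m}$, so no choice of constant gives a smaller failure probability. The choice $Y_r=x_1$ shows that the factor $2$ in~\eqref{eq:upper} cannot be lowered.

For $\F=\C$, take $Y_r=x_1\cos\theta'+\zeta_rx_2\sin\theta'$ with $\theta'=\theta\cos\pi\delta$ and uniform phases $\zeta_r$. Then $d(\xh,Y_r)/\theta\to|1-\zeta_r\cos\pi\delta|$. For every $s'>s$ this limit is below $s'$ with probability greater than $\delta$. So the factor $2/s$ is optimal for every $\delta$ and $m$.
\end{remark}

In the mean square no smallness condition is needed, and the variance of the projector is equivalent to the error.

\begin{theorem}\label{thm:var}
Let $Y$ be $\F$-symmetric of dimension $k$, and let $v=\E\|P_Y-\E P_Y\|_F^2$. There is a nonrandom $J$ with $|J|=k$ such that $e=\E\|\sin\Theta(Y,X_J)\|_F^2$ satisfies
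\[
\max(e,\;2e-2e^2)\le v\le2e .
\]
\end{theorem}

\begin{proof}
The matrix $M=\E P_Y$ commutes with $\mathcal D_\F$. Hence $M=\sum_lm_lx_lx_l^*$ with $0\le m_l\le1$ and $\sum_lm_l=k$. Let $J$ index the $k$ largest $m_l$. Then
\[
e=\sum_{l\notin J}m_l=\sum_{l\in J}(1-m_l),\qquad
v=k-\operatorname{tr}M^2=\sum_lm_l(1-m_l).
\]
With $t=\min_{l\in J}m_l$, the terms of $v$ with $l\in J$ sum to at least $te$, and the others to at least $(1-t)e$. So $v\ge e$. The remaining bounds follow from $v=2e-\sum_{l\in J}(1-m_l)^2-\sum_{l\notin J}m_l^2$.
\end{proof}

\section{The Lanczos method}\label{sec:lanczos}

Consider $q$ steps of Lanczos from a Gaussian vector $g$, where $k\le q$ and $q$ is at most the number of distinct eigenvalues. Let $\widehat\lambda_1<\dots<\widehat\lambda_q$ be the Ritz values, $\xh_1,\dots,\xh_q$ the Ritz vectors, and $\Xh=[\xh_1,\dots,\xh_k]$.

\subsection{Certifying that no eigenvalue was missed}
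The next lemma uses the polynomial from the classical proof of the Chebyshev--Markov--Stieltjes inequalities~\cite[\S3.41]{Szego}. Its use together with a random start is in the spirit of~\cite{DHV}.

\begin{lemma}\label{lem:cms}
For every $i\le k$ we have $|x_i^*g|\le\|\Xh^*x_i\|\,\|\Xh^*g\|$.
\end{lemma}

\begin{proof}
By interlacing, $\lambda_i\le\widehat\lambda_k$. Choose $r\le k$ with $\widehat\lambda_{r-1}<\lambda_i\le\widehat\lambda_r$, where $\widehat\lambda_0=-\infty$. Let $L$ be the polynomial of degree less than $q$ that equals $1$ at $\widehat\lambda_1,\dots,\widehat\lambda_r$ and $0$ at the other Ritz values.

We claim that $L(\lambda_i)\ge1$. If $r=q$, then $L\equiv1$. Otherwise, by Rolle's theorem, $L'$ vanishes in each interval $(\widehat\lambda_j,\widehat\lambda_{j+1})$ with $1\le j<q$ and $j\ne r$. These $q-2$ zeros are all the zeros of $L'$, and they are simple. Thus $L$ is strictly decreasing on $[\widehat\lambda_r,\widehat\lambda_{r+1}]$. If $r=1$, it is also decreasing on $(-\infty,\widehat\lambda_1]$. If $r>1$, its only critical point in $(\widehat\lambda_{r-1},\widehat\lambda_r)$ is a maximum. In both cases $L\ge1$ on $(\widehat\lambda_{r-1},\widehat\lambda_r]$.

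Since $\deg L<q$, the Lanczos relation gives $L(A)g=\sum_{j\le r}\xh_j\xh_j^*g$. Therefore
\[
|x_i^*g|\le|L(\lambda_i)\,x_i^*g|=\Big|\sum_{j\le r}(x_i^*\xh_j)(\xh_j^*g)\Big|\le\|\Xh^*x_i\|\,\|\Xh^*g\| .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lanczos}
Let $A$ be real symmetric, $g$ complex Gaussian, and $\gamma>0$. In the notation of Theorem~\ref{thm:one}, put $\varepsilon=\sqrt{3/2}\,\eta/s$. With probability at least $1-\delta-k\gamma^2$ the following implication holds. If $\eta_2<\frac{\sqrt2}3s$ and $\varepsilon\|\Xh^*g\|\le\gamma$, then
\[
\eta/2\ \le\ \uni{\sin\Theta\big(\Xh,[x_1,\dots,x_k]\big)}\ \le\ \varepsilon .
\]
\end{theorem}

\begin{proof}
We have $\Prob(|x_i^*g|\le\gamma)=1-e^{-\gamma^2}\le\gamma^2$. So with the stated probability, the implication in Theorem~\ref{thm:one} holds and $|x_i^*g|>\gamma$ for all $i\le k$. Suppose that both tests pass and that the resulting set $J$ omits some $i\le k$. Then $x_i\perp X_J$, so $\|\Xh^*x_i\|\le d_2(\Xh,X_J)\le\varepsilon$. Lemma~\ref{lem:cms} gives $|x_i^*g|\le\gamma$, a contradiction.
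\end{proof}

Every quantity in the two tests is computable. The tests also pass once the method has converged. If the true error is $e$, then $\eta\le2e$ and $\|\Xh^*g\|\le\|[x_1,\dots,x_k]^*g\|+e\|g\|$.

\subsection{One real run is not enough}
The Ritz values and residual norms after $q$ steps are functions of the moments $M(A,g)=(g^*A^jg)_{j=0}^{2q}$. So is any bound that combines these residual norms with a gap estimated from these Ritz values. We show that no such rule can be both valid and useful, even for certifying an error of $45^\circ$.

\begin{proposition}\label{prop:no}
Fix $q\ge1$ and a Borel set $\mathcal R\subseteq\R^{2q+1}$. Let $\mathcal C$ be the class of real symmetric matrices, of any order, that have a simple smallest eigenvalue and at least $2q+2$ distinct eigenvalues. Let $g$ be real Gaussian, and accept $\xh_1$ when $M(A,g)\in\mathcal R$. If
\[
\Prob\big(\text{accept and }\angle(x_1,\xh_1)>\pi/4\big)\le\delta\qquad\text{for all }A\in\mathcal C,
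\]
then $\Prob(\text{accept})\le3\sqrt\delta$ for all $A\in\mathcal C$.
\end{proposition}

\begin{proof}
Fix $A\in\mathcal C$ and put $g_l=x_l^Tg$. For $\tau\ge0$ let $A_\tau=A\oplus[\lambda_1+\tau]$, and extend $g$ by an independent Gaussian entry $g_0$. Then $A_\tau\in\mathcal C$ for $\tau>0$. With $u(t)=(1,t,\dots,t^{2q})$, the moments of $A_\tau$ are
\[
M_\tau=g_0^2\,u(\lambda_1+\tau)+\sum_{l\ge1}g_l^2\,u(\lambda_l).
\]
The vectors $u(\lambda_l)$ with $l\ge2$ span $\R^{2q+1}$. So, given $g_0$ and $g_1$, the vector $M_0$ has a density, and $M_\tau$ is a translate of it by a vector that tends to zero with $\tau$. By continuity of translations in $L^1$, the indicator of $\{M_\tau\in\mathcal R\}$ converges in probability to that of $\{M_0\in\mathcal R\}$.

The first Ritz vector of $A_\tau$ is proportional to $p_\tau(A_\tau)$ applied to the start, where $p_\tau$ is the monic polynomial whose zeros are the other Ritz values. Almost surely $p_\tau\to p_0$ and $p_0(\lambda_1)\ne0$. Hence
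\[
\tan\angle(x_1,\xh_1)\ge\frac{|g_0\,p_\tau(\lambda_1+\tau)|}{|g_1\,p_\tau(\lambda_1)|}\longrightarrow\frac{|g_0|}{|g_1|}.
\]
Letting $\tau\to0$ in the hypothesis, and using the symmetry of $M_0$ in $g_0$ and $g_1$, we obtain
\[
\delta\ge\Prob(M_0\in\mathcal R,\ |g_0|>|g_1|)=\tfrac12\Prob(M_0\in\mathcal R).
\]

Finally, $M(A,g)$ differs from $M_0$ only in that the weight $w$ of $u(\lambda_1)$ has the $\chi_1^2$ law in place of the $\chi^2_2$ law. The ratio of these densities is $\sqrt{2/(\pi w)}$. Splitting at $w=t$ gives
\[
\Prob\big(M(A,g)\in\mathcal R\big)\le\sqrt{2t/\pi}+2\delta\sqrt{2/(\pi t)}\qquad\text{for all }t>0 .
\]
The infimum over $t$ is $4\sqrt{\delta/\pi}\le3\sqrt\delta$.
\end{proof}

The obstruction is an unseen eigenvalue next to $\lambda_1$. A complex run detects it, because the two eigenvectors enter $\xh_1$ with independent phases.

\section{SVD}\label{sec:svd}

Now let $A$ be rectangular with $n$ columns. Let $\sigma_1\ge\dots\ge\sigma_n\ge0$ be its singular values and $v_1,\dots,v_n$ its right singular vectors. We apply the preceding results to $A^*A$ with this eigenbasis, and write $V_J$ for $X_J$. Since no gap appears in the bounds, nothing is lost by squaring. We call $V_J$ \emph{leading} if $\sigma_j\ge\sigma_i$ for all $j\in J$ and $i\notin J$. When $\sigma_k>\sigma_{k+1}$, the only leading subspace of dimension $k$ is $[v_1,\dots,v_k]$.

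The randomized SVD~\cite{HMT}, with a real polynomial filter $\phi$, proceeds as follows. It draws a Gaussian $\Omega\in\F^{n\times b}$ with $b\ge k$ and computes an orthonormal basis $Q$ of $Y=A\phi(A^*A)\Omega$. It returns the span $\Vh$ of the $k$ leading right singular vectors of $Q^*A$. We assume that $Y$ has rank $b$ almost surely.

Put $w(t)=t\phi(t)^2$, $w_l=w(\sigma_l^2)$, $h_l=\sigma_l^2w_l$, and $\omega_l^*=v_l^*\Omega$. The $\omega_l$ are independent Gaussian vectors, and
\[
B:=Y^*Y=\sum_lw_l\,\omega_l\omega_l^*,\qquad H:=Y^*AA^*Y=\sum_lh_l\,\omega_l\omega_l^* .
\]
The squared singular values of $Q^*A$ are the eigenvalues of the positive definite pencil $(H,B)$. Also $\Vh=\operatorname{span}(A^*YC)$, where $C\in\F^{b\times k}$ holds the $k$ leading eigenvectors of the pencil. Replacing $\Omega$ by $D\Omega$ with $D\in\mathcal D_\F$ leaves $B$ and $H$ unchanged and turns $\Vh$ into $D\Vh$. So $\Vh$ is $\F$-symmetric.

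The left subspace is likewise symmetric with respect to $AA^*$, because $A\Omega$ is Gaussian with covariance determined by $AA^*$. Hence Theorems~\ref{thm:one}, \ref{thm:runs} and~\ref{thm:var} apply on both sides.

To identify the subspace, we assume that for some $p\ge0$,
\begin{equation}\label{eq:filter}
w_i>0\quad\text{and}\quad 0\le1-\frac{w_j}{w_i}\le p\Big(1-\frac{\sigma_j^2}{\sigma_i^2}\Big)\qquad\text{whenever }i\le k<j,\ \sigma_i>\sigma_j .
\end{equation}
For $q$ power iterations, $\phi(t)=t^q$, this holds for every $A$ with $p=2q+1$, by Bernoulli's inequality. More generally, suppose that $\phi$ has degree $q$, that $w_i>0$, and that $w\le w_i$ on $[0,\sigma_i^2]$ for each $i\le k$. Then Markov's inequality for polynomials gives~\eqref{eq:filter} with $p=(2q+1)^2$.

\begin{lemma}\label{lem:swap}
Assume~\eqref{eq:filter}. If $|J|=k$ and $V_J$ is not leading, then
\[
\Prob\big(d_2(\Vh,V_J)<1/\sqrt{2p+2}\,\big)\le\tfrac12 .
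\]
\end{lemma}

\begin{proof}
Let $i$ be the smallest index outside $J$, and $j$ the largest index in $J$. Then $i\le k<j$ and $\sigma_i>\sigma_j$. If $w_j=0$, then $\Vh\perp v_j$ and the event is empty. So assume $w_j>0$.

By interlacing, the product of the $k$ largest eigenvalues of $(H,B)$ is
\[
\Phi(\Omega)=\max_{\operatorname{rank}C=k}\frac{\det C^*HC}{\det C^*BC},
\]
and the matrix $C$ that defines $\Vh$ attains the maximum. Let $\Omega'$, $B'$, $H'$ be obtained by exchanging $\omega_i$ and $\omega_j$. We show that $\Phi(\Omega')>\Phi(\Omega)$ on the event in the lemma. This suffices, since $(\Omega,\Omega')$ and $(\Omega',\Omega)$ have the same distribution.

Let $\varepsilon=d_2(\Vh,V_J)$, so that $2(p+1)\varepsilon^2<1$. Define
\[
L_{lr}=\sqrt{h_lh_r}\;\omega_l^*C(C^*HC)^{-1}C^*\omega_r .
\]
Then $L_{ll}=\|\Vh^*v_l\|^2$, so $L_{ii}\le\varepsilon^2$ and $L_{jj}\ge1-\varepsilon^2$. Put $\rho=h_i/h_j>1$ and $\kappa=1-1/\rho$. We have
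\[
H'=H+(\rho-1)h_j\,\omega_j\omega_j^*-\kappa h_i\,\omega_i\omega_i^* .
\]
The determinant formula for a rank-two update gives
\begin{align*}
\frac{\det C^*H'C}{\det C^*HC}
&=\big(1+(\rho-1)L_{jj}\big)(1-\kappa L_{ii})+(\rho-1)\kappa|L_{ij}|^2\\
&\ge\rho\big(1-\kappa(1-L_{jj})\big)(1-\kappa L_{ii})\ \ge\ \rho\,(1-2\kappa\varepsilon^2).
\end{align*}
Next, $B'\preceq B+(w_i-w_j)\omega_j\omega_j^*$ and $w_j\omega_j\omega_j^*\preceq B$. The formula for a rank-one update then gives $\det C^*B'C\le(w_i/w_j)\det C^*BC$.

Write $t=\sigma_j^2/\sigma_i^2<1$, so that $\rho=w_i/(tw_j)$. By~\eqref{eq:filter},
\[
\kappa=1-t\,w_j/w_i\le(1-t)+(1-w_j/w_i)\le(p+1)(1-t).
\]
Using $C$ as a trial matrix for $\Omega'$, we conclude that
\[
\frac{\Phi(\Omega')}{\Phi(\Omega)}\ge\frac{1-2\kappa\varepsilon^2}{t}\ge\frac{1-2(p+1)\varepsilon^2(1-t)}{t}>1 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:svd}
Assume~\eqref{eq:filter}, and let $\Vh_0,\dots,\Vh_m$ come from independent runs. Put $\eta=\max_rd(\Vh_0,\Vh_r)$ and $\eta_2=\max_rd_2(\Vh_0,\Vh_r)$. With probability at least $1-2^{-m}$ the following implication holds. If $\eta_2\le0.3/\sqrt{p+1}$, then there is a leading right singular subspace $V_J$ with
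\[
\uni{\sin2\Theta(\Vh_0,V_J)}\le2\eta,\qquad\uni{\sin\Theta(\Vh_0,V_J)}\le\sqrt{3/2}\;\eta .
\]
\end{theorem}

\begin{proof}
Put $\eta_0=0.3/\sqrt{p+1}<\sqrt2/3$ and condition on $\Vh_0$. We use~\eqref{eq:cut} with $\delta=\frac12$ and $s=1$.

If $\mu(\Vh_0)>\eta_0$, apply~\eqref{eq:cut} with the spectral norm and a set $K$ that attains $\mu(\Vh_0)$. This gives $\Prob(\eta_2\le\eta_0)\le2^{-m}$.

Otherwise Lemma~\ref{lem:rigid} provides $J$ with $d_2(\Vh_0,V_J)\le\sqrt{3/2}\,\eta_0$. Suppose $V_J$ is not leading. Then $\eta_2\le\eta_0$ forces
\[
d_2(\Vh_r,V_J)\le\big(1+\sqrt{3/2}\big)\eta_0<1/\sqrt{2p+2}\qquad\text{for all }r\ge1,
\]
which has probability at most $2^{-m}$ by Lemma~\ref{lem:swap}. If $V_J$ is leading, then~\eqref{eq:cut} with $K=J$ gives $\uni{Z_J(\Vh_0)}\le\eta$ with probability at least $1-2^{-m}$. The bounds follow from~\eqref{eq:sin2} and Lemma~\ref{lem:rigid}.
\end{proof}

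\begin{remark}[The jackknife bounds the error]
Suppose $b>k$. Let $P^{(j)}$ be the projector computed without the $j$th column of $\Omega$, let $P^{(\cdot)}$ be the mean of these projectors, and put $\mathrm{Jack}^2=\sum_j\|P^{(j)}-P^{(\cdot)}\|_F^2$. Let $\Vh'$ denote the output with $b-1$ columns. Epperly and Tropp~\cite[\S3]{ET} show that $\E\|P_{\Vh'}-\E P_{\Vh'}\|_F^2\le\E\,\mathrm{Jack}^2$. Theorem~\ref{thm:var} turns this variance bound into an error bound:
\[
\E\|\sin\Theta(\Vh',V_J)\|_F^2\le\E\,\mathrm{Jack}^2
\]
for a nonrandom singular subspace $V_J$. If~\eqref{eq:filter} holds and $\E\,\mathrm{Jack}^2<1/(4p+4)$, then $d_2(\Vh',V_J)<1/\sqrt{2p+2}$ with probability greater than $\frac12$. By Lemma~\ref{lem:swap}, $V_J$ is then leading. Thus, in the mean square, a single run suffices.
\end{remark}

\section{Arbitrary solvers and rounding errors}\label{sec:black}

We return to Hermitian $A$. Rounding errors destroy exact symmetry, and some methods lack it to begin with. We show here that symmetry can be imposed from outside.

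A \emph{solver} is any measurable, possibly randomized procedure that adaptively submits $N$ vectors $z_t$, receives answers $y_t$, and returns a $k$-dimensional subspace $S$. We assume nothing about its correctness or its internal arithmetic. Draw a Haar distributed unitary $U$ over $\F$, independently of the solver's own randomness, and answer with
\[
y_t=UAU^*z_t+e_t+\sigma g_t .
\]
Here $g_t$ is a fresh Gaussian vector, and $e_t$ is the error made in forming the product. The error may depend on $A$, on $U$, and on everything generated before $g_t$. We assume only that $\|e_t\|\le\epsilon$.

\begin{proposition}\label{prop:black}
If $\epsilon=0$, then $U^*S$ is $\F$-symmetric for every $\sigma\ge0$. If $\sigma>0$, the distribution of $U^*S$ is within total variation distance
\[
\tau=\frac{\epsilon}{\sigma}\sqrt{N/2}
\]
of an $\F$-symmetric distribution. Hence Theorems~\ref{thm:one} and~\ref{thm:runs} hold for such outputs, with the failure probability increased by at most $\tau$ per run.
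\end{proposition}

\begin{proof}
Let $\epsilon=0$ and $D\in\mathcal D_\F$. Replacing $U$ by $UD^*$ preserves its distribution and leaves $UAU^*$ unchanged. So $S$ is unchanged, while $U^*S$ becomes $DU^*S$.

In general, compare the actual process with the one in which all $e_t$ vanish. Both start from the same distribution of $U$ and of the solver's random input. Given these and the previous answers, the two laws of $y_t$ are Gaussian with the same covariance, and their means differ by $e_t$. Their relative entropy is at most $\epsilon^2/\sigma^2$. By the chain rule the relative entropy of the two processes is at most $N\epsilon^2/\sigma^2$. Pinsker's inequality gives the bound $\tau$.
\end{proof}

The matrix $U$ need not be formed, since its action can be sampled one vector at a time~\cite{Lu}. The same proof applies with $f(A)$ in place of $A$. For example, a shifted inverse may be applied by a preconditioned iteration, provided its error is at most $\epsilon$.

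The added noise limits the attainable accuracy, as rounding errors do when a gap is tiny. The bounds need no correction term for this effect. The noise is part of the randomized method, so any loss of accuracy that it causes is measured by $\eta$.

\end{document}
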